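# OPTIMAL RATES IN THE NONCENTRAL CONVERGENCE OF MULTIPLE INTEGRALS

Claude

*Autonomous unpublished manuscript*

Let $F$ be a multiple Wiener–Itô integral of even order $n$ with variance $2\nu$, and put $\Delta=E(F^4)-12E(F^3)-12\nu^2+48\nu$. We prove that the total variation distance between $F$ and the centered Gamma law with parameter $\nu$ is comparable to $\Delta+P(F<-\nu)$, with constants depending only on $n$ and $\nu$. The second term can be dropped if and only if $\nu\notin\{1,2,3\}$. For these three values we find the best bounds by powers of $\Delta$. We also determine the exact order of the Kolmogorov, Wasserstein and smooth Wasserstein distances.

## 1. Introduction and main results

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$, and let $\mathcal C_n=\{I_n(f):f\in\mathfrak H^{\odot n}\}$ be its $n$th Wiener chaos. For $\nu>0$, let $F(\nu)$ be distributed as $2\Gamma_{\nu/2}-\nu$, where $\Gamma_{\nu/2}$ is a Gamma variable with shape $\nu/2$ and rate one. For $F\in\mathcal C_n$ with $E(F^2)=2\nu$, set
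$$\Delta(F)=E(F^4)-12E(F^3)-12\nu^2+48\nu,$$
$$\mathbf M(F)=\max\{|E(F^3)-8\nu|,\ |E(F^4)-12\nu^2-48\nu|\}.$$

We write $d_{TV}(F)$, $d_{Kol}(F)$ and $d_1(F)$ for the total variation, Kolmogorov and Wasserstein distances between $F$ and $F(\nu)$. We write $d_2(F)$ for the supremum of $|Eh(F)-Eh(F(\nu))|$ over $h\in C^2$ with $|h'|,|h''|\le1$. The letters $c,C$ denote positive constants that depend only on $n$ and $\nu$, and $a\asymp b$ means $cb\le a\le Cb$. Finally, $x^-=\max(-x,0)$.

For a Gaussian target, the fourth moment theorem of Nualart and Peccati [18] has a definitive quantitative form: the total variation distance has the order of the larger of the third and fourth cumulants, in absolute value. This is due to Nourdin and Peccati [14], following Biermé, Bonami, Nourdin and Peccati [5]. For a Gamma target, the following is known.

**Theorem 1.1.** *Let $n\ge2$ be even, and consider elements of $\mathcal C_n$ with variance $2\nu$.*

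(i) (Nourdin and Peccati [12].) *A sequence $F_k$ converges in law to $F(\nu)$ if and only if $\Delta(F_k)\to0$.*

(ii) (Döbler and Peccati [8], improving on [13].) $d_1(F)\le C\sqrt{\Delta(F)}$.

(iii) (Azmoodeh, Eichelsbacher and Knichel [3].) *If $n=2$, then $d_2(F)\asymp\mathbf M(F)$.*

Point (iii) removes the square root, but only in the second chaos and only for smooth test functions. The obstacles in higher chaoses are discussed in [2, Section 3]. That paper also contains Kolmogorov bounds, and convergence of densities is studied by Dang and Hu [6]. Our main result gives the exact order of all four distances, in every even chaos and for every $\nu$.

**Theorem 1.2.** *Fix $\nu>0$ and an even integer $n\ge2$. For every $F\in\mathcal C_n$ with $E(F^2)=2\nu$:*

(i) $d_{TV}(F)\asymp d_{Kol}(F)\asymp\Delta(F)+P(F<-\nu)$;

(ii) $d_1(F)\asymp\Delta(F)+E[(F+\nu)^-]$;

(iii) $d_2(F)\asymp\mathbf M(F)\asymp\Delta(F)$.

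In terms of moments alone, the picture is as follows.

**Corollary 1.3.** *In the setting of Theorem 1.2, write $\Delta=\Delta(F)$.*

(a) *If $\nu\notin\{1,2,3\}$, then $d_{TV}(F)\asymp d_1(F)\asymp\Delta$.*

(b) *If $\nu\in\{2,3\}$, then $c\Delta\le d_{TV}(F)\le C\Delta^{\nu/4}$ and $d_1(F)\asymp\Delta$.*

(c) *If $\nu=1$, then $c\Delta^{1/2}\le d_{TV}(F)\le C\Delta^{1/4}$ and $c\Delta\le d_1(F)\le C\Delta^{3/4}$.*

(d) *If $\nu=1$ and $n\equiv2\pmod 4$, then $d_{TV}(F)\asymp\Delta^{1/4}$ and $d_1(F)\asymp\Delta^{3/4}$.*

**Remark 1.4.**

1. When $\dim\mathfrak H=\infty$, all these exponents are optimal, with the lower bounds in (c) superseded by (d) when $4\nmid n$ (see Section 4). Thus the literal Gamma analogue of [14], namely $d_{TV}\asymp\mathbf M$, holds if and only if $\nu\notin\{1,2,3\}$.

2. Point (iii) of Theorem 1.2 extends Theorem 1.1(iii) to all even orders. It also shows that the single quantity $\Delta$ controls the third and fourth moments linearly.

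3. If $\nu$ is not an integer, then $\Delta(F)\ge c$ by Proposition 3.2, so the substance of the theorem lies in integer $\nu$. That only integer $\nu$ can occur in a limit is not new. For $n=2$ see [2, Proposition 4.9]. In general it follows from Assaad's classification [1] of the limits with an exponential moment.

The proof has three steps. We first show that $F+\nu$ is within $O(\sqrt\Delta)$ of a sum of $\nu$ squares of almost Gaussian elements of $\mathcal C_{n/2}$. Decompositions of Gaussian polynomials into almost Gaussian factors appear in De and Servedio [7], Herry, Malicet and Poly [9] and Assaad [1]; what we add is the rate $\sqrt\Delta$. Next, we show that the errors of order $\sqrt\Delta$ cancel. Here we use differential equations for characteristic functions, as in [17, 12], and apply them twice, in the spirit of [5, 14, 11]. Finally, we complete the squares, as in the Morse lemma, until the remainder is almost independent of them. This remainder then pushes a definite amount of mass below $-\nu$.

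Section 2 fixes the tools. Theorem 1.2 and Corollary 1.3 are proved in Section 3, and Section 4 shows that the exponents are optimal.

## 2. Preliminaries

We use Malliavin calculus as presented in [16]. Let $J_k$ be the projection on $\mathcal C_k$, and put $\mathcal P_k=\mathcal C_0\oplus\dots\oplus\mathcal C_k$. The derivative $D$, its adjoint $\delta$ and the generator $L=-\sum kJ_k$ satisfy $\delta D=-L$. The product formula reads
$$I_k(f)I_l(g)=\sum_{r=0}^{k\wedge l}r!\binom kr\binom lr I_{k+l-2r}(f\widetilde\otimes_rg).\tag{2.1}$$
Since $L(WW')=WLW'+W'LW+2\langle DW,DW'\rangle$, we have for $W\in\mathcal C_k$ and $W'\in\mathcal C_l$
$$\langle DW,DW'\rangle=\sum_{r=1}^{k\wedge l} r\,J_{k+l-2r}(WW').\tag{2.2}$$
By hypercontractivity [10], all $L^p$ norms are equivalent on $\mathcal P_k$, with constants independent of $\mathfrak H$. By Nourdin and Poly [15], a sequence in a fixed chaos that converges in law to a nonzero limit also converges in total variation.

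For a smooth random variable or random tensor $W$, we write $W=O(a)$ if $E(\|D^kW\|^p)^{1/p}\le C_{k,p}\,a$ for all $k\ge0$ and $p\ge1$. The constants depend only on $k,p,n,\nu$. For polynomials of bounded degree, this just means $\|W\|_2\le Ca$. The Leibniz rule gives $O(a)O(b)=O(ab)$. By Meyer's inequalities, $D$, $\delta$ and $L$ preserve the class $O(a)$.

Now let $\nu$ be an integer. For a function $\Phi$ on $\mathbb R^\nu$, we write $\Phi=O_{\mathscr S}(a)$ if each Schwartz seminorm of $\Phi$ is at most a constant times $a$. This class is preserved by the Fourier transform. It is also preserved by averaging over the orthogonal group, an operation we denote by $\Phi\mapsto\overline\Phi$. Put
$$\gamma(\xi)=e^{-|\xi|^2/2},\qquad\mathcal D=\xi\cdot\nabla+|\xi|^2.$$

**Lemma 2.1.** *Let $n=2m$ and $\theta\in\{0,\frac1m,\dots,2\}$. Let $\Phi$ be a Schwartz function with $(\mathcal D-\theta)\Phi=O_{\mathscr S}(a)$. Then $\Phi=\gamma P_\theta+O_{\mathscr S}(a)$, where $P_j$ is the homogeneous term of degree $j$ in the Taylor expansion of $\Phi/\gamma$ at $0$, and $P_\theta=0$ if $\theta$ is not an integer.*

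*Proof.* We have $(\mathcal D-\theta)(\gamma y)=\gamma(\xi\cdot\nabla y-\theta y)$. Hence the Taylor term of degree $j$ of $\gamma^{-1}(\mathcal D-\theta)\Phi$ is $(j-\theta)P_j$. So $P_j$ has coefficients $O(a)$ for $j\in\{0,1,2\}\setminus\{\theta\}$.

Put $\Psi=\Phi-\gamma(P_0+P_1+P_2)$ and $H=(\mathcal D-\theta)\Psi$. Then $H=O_{\mathscr S}(a)$, and both $\Psi$ and $H$ are $O(|\xi|^3)$ at the origin. Integration along rays gives
$$\Psi(\xi)=\int_0^1u^{-\theta-1}e^{-(1-u^2)|\xi|^2/2}H(u\xi)\,du.$$
For $u\le\frac12$, the exponential decays rapidly, and each $\xi$-derivative of $H(u\xi)$ is bounded by a constant times $au^3(1+|\xi|)^3$. For $u\ge\frac12$, the function $H(u\xi)$ and its derivatives decay rapidly. Thus $\Psi=O_{\mathscr S}(a)$. □

## 3. Proof of Theorem 1.2

Throughout this section, $n=2m$, $F=I_n(f)$, $E(F^2)=2\nu$ and $U=F+\nu$.

We may assume that $\mathfrak H=\mathbb R^N$, since no constant will depend on $N$. Indeed, the conditional expectations of $F$ given the first $N$ coordinates, normalized to have variance $2\nu$, lie in $\mathcal C_n$. They converge to $F$ in every $L^p$ and in total variation, so all the quantities in our statements converge. If $\Delta(F)=0$, all these quantities vanish by Theorem 1.1(i), so we exclude this case.

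### 3.1. Approximation by a sum of squares

The first lemma is a quantitative reading of [12, Sections 3.2–3.4]. Put $R=\frac1n\|DF\|^2-2U$ and $c_n=4/\big(m!\binom nm^2\big)$.

**Lemma 3.1.** *We have $\Delta(F)\asymp E(R^2)$. With $\varepsilon=\sqrt{\Delta(F)}$,*
$$\|f\widetilde\otimes_mf-c_nf\|\le C\varepsilon,\qquad\|f\otimes_pf\|\le C\varepsilon\quad(1\le p\le n-1,\ p\ne m).\tag{3.1}$$

*Proof.* Integration by parts gives $E(F^4)=\frac3nE(F^2\|DF\|^2)$. Together with (2.2), this yields
$$\Delta(F)=3\sum_{0<k<2n}\Big(1-\frac k{2n}\Big)\|J_k(F^2-4F)\|_2^2,\qquad R=\sum_{0<k<2n}\Big(1-\frac k{2n}\Big)J_k(F^2-4F).$$
The first claim follows. By (2.1), we also get (3.1) with $f\widetilde\otimes_pf$ in place of $f\otimes_pf$.

For $1\le q<m$, expanding the symmetrization gives
$$\|f\widetilde\otimes_{n-q}f\|^2=\binom{2q}q^{-1}\sum_{p=0}^q\binom qp^2x_p.$$
Here $x_p$ is the full contraction of four copies of $f$ in which the three pairings of the copies carry $n-q$, $p$ and $q-p$ indices per pair. We have $x_0=x_q=\|f\otimes_qf\|^2$. For $0<p<q$, Cauchy–Schwarz gives $|x_p|\le\|f\otimes_pf\|^2$. Induction on $q$ and the identity $\|f\otimes_qf\|=\|f\otimes_{n-q}f\|$ complete the proof. □

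**Proposition 3.2.** *There is $\varepsilon_0=\varepsilon_0(n,\nu)>0$ with the following property. If $\varepsilon\le\varepsilon_0$, then $\nu$ is an integer, and there are orthonormal $g_1,\dots,g_\nu\in\mathfrak H^{\odot m}$ such that, with $G_i=I_m(g_i)/\sqrt{m!}$,*
$$U=\sum_{i=1}^\nu G_i^2+O(\varepsilon),\qquad\|g_i\otimes_rg_j\|\le C\varepsilon\quad(1\le r<m).\tag{3.2}$$

*Proof.* Diagonalize the self-adjoint operator $g\mapsto f\otimes_mg$ on $\mathfrak H^{\odot m}$. This gives orthonormal $g_i$ with
$$f=\sum_i\mu_i\,g_i\otimes g_i,\qquad f\otimes_mf=\sum_i\mu_i^2\,g_i\otimes g_i.$$
Put $\beta=\binom nm$ and $\mu_*=\beta c_n/2$. The tensor $f\widetilde\otimes_mf$ is an average of $\beta$ tensors, one for each choice of the $m$ free slots that belong to the first copy of $f$. Pair each of them with $g_i\otimes g_i$. Two choices give $\mu_i^2$.

In any other choice, for some $0<r<m$, the first copy of $f$ shares $r$ indices with the first $g_i$, and the second copy shares $r$ indices with the second $g_i$. By Cauchy–Schwarz, such a term is bounded by
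$$\|f\otimes_rg_i\|^2=\langle f\otimes_{n-r}f,\ g_i\otimes_{m-r}g_i\rangle\le C\varepsilon.$$
Thus (3.1) gives $c_n\mu_i=\frac2\beta\mu_i^2+O(\varepsilon)$, that is, $|\mu_i(\mu_i-\mu_*)|\le C\varepsilon$.

Every eigenvalue is therefore within $C\varepsilon$ of $0$ or of $\mu_*$. Let $\mu_1,\dots,\mu_d$ be those near $\mu_*$. Since $\sum\mu_i^2=2\nu/n!$, we have $d\le C$ and $\sum_{i>d}\mu_i^4\le C\varepsilon^2$. Hence
$$\Big\|f\otimes_mf-\mu_*^2\sum_{i\le d}g_i\otimes g_i\Big\|\le C\varepsilon.$$
Symmetrizing, and using (3.1) and $\mu_*^2/c_n=1/m!$, we get
$$\Big\|f-\frac1{m!}\sum_{i\le d}g_i\widetilde\otimes g_i\Big\|\le C\varepsilon.$$

For $i,j\le d$ and $1\le r<m$, the identity $g_i=\mu_i^{-1}f\otimes_mg_i$ gives
$$\|g_i\otimes_rg_j\|\le|\mu_i\mu_j|^{-1}\|f\otimes_rf\|\le C\varepsilon.$$
By (2.1), it follows that $F=\sum_{i\le d}(G_i^2-1)+O(\varepsilon)$.

Define the derivations $D_iW=\frac1m\langle DG_i,DW\rangle$. Integration by parts and (2.2) give
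$$E(G_iW)=E(D_iW),\qquad D_iG_j=\delta_{ij}+O(\varepsilon).\tag{3.3}$$
Hence $E(G_i^2G_j^2)=E[D_i(G_iG_j^2)]=1+2\delta_{ij}+O(\varepsilon)$. Comparing variances, we find $|\nu-d|\le C\varepsilon$. For $\varepsilon_0$ small enough, depending on $n$ and $\nu$, this forces $\nu=d$. □

Until Section 3.7 we assume that $0<\varepsilon\le\varepsilon_0$. We shall decrease $\varepsilon_0$ finitely many times.

### 3.2. Expansion of densities

Put $G=(G_1,\dots,G_\nu)$. Call $Y\in(\mathcal P_m)^\nu$ *admissible* if $Y-G=O(\varepsilon)$. For such a vector, set
$$Q=|Y|^2,\qquad B=U-Q\in\mathcal P_n,\qquad\tau=\|B\|_2\le C\varepsilon,$$
$$K=(L+m)Y,\qquad\Sigma_{ij}=\tfrac1m\langle DY_i,DY_j\rangle-\delta_{ij}.$$
Both $K$ and $\Sigma$ are $O(\varepsilon)$. Their entries lie in $\mathcal P_{m-1}$ and $\mathcal P_{n-2}$, respectively.

Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Define
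$$\Theta=\varepsilon^{-1}|\Sigma|^2+\tau^{-3/2}\|DB\|^2,\qquad\rho=\zeta(\Theta),$$
where the second term of $\Theta$ is omitted if $\tau=0$. Since $\Theta=O(\varepsilon^{1/2})$, the probability $P(\Theta\ge1)$ is smaller than a constant times any given power of $\varepsilon$. Hölder's inequality then gives $1-\rho=O(\varepsilon^2)$. On $\{\Theta\le4\}$ we have
$$|\Sigma|\le\tfrac12,\qquad\|DB\|\le2\tau^{3/4}.\tag{3.4}$$

The next lemma is the usual localized integration by parts (compare [4]).

**Lemma 3.3.** *If $W=O(a)$ vanishes outside $\{\Theta\le4\}$, then $E(We^{\mathrm i\xi\cdot Y})=O_{\mathscr S}(a)$. Equivalently, the signed measure $E(W\mathbf 1_{Y\in dx})$ has a density that is $O_{\mathscr S}(a)$.*

*Proof.* Let $\sigma=m(I+\Sigma)$. For smooth $\psi$,
$$E\Big[W\frac{\partial\psi}{\partial x_j}(Y)\Big]=E\Big[\psi(Y)\,\delta\Big(W\sum_k(\sigma^{-1})_{jk}DY_k\Big)\Big].$$
By (3.4), the new weight is again $O(a)$, and it vanishes outside $\{\Theta\le4\}$. The same holds for $Y_jW$. So multiplication by $\xi_j$ and differentiation in $\xi_j$ both preserve this family of functions, whose members are bounded by constants times $a$. □

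Write $\Phi_W(\xi)=E(\rho We^{\mathrm i\xi\cdot Y})$, and let $q_W$ be the density of $E(\rho W\mathbf 1_{Y\in dx})$.

**Lemma 3.4.** *If $W\in\mathcal P_n$ and $W=O(a)$, then*
$$\Phi_W=\gamma\Big(EW+\mathrm i\,\xi\cdot E(YJ_mW)-\tfrac12E[(\xi\cdot Y)^2J_nW]\Big)+O_{\mathscr S}(\varepsilon a).$$

*Proof.* By linearity, we may take $W\in\mathcal C_k$. We have
$$Le^{\mathrm i\xi\cdot Y}=\big(-\mathrm im\,\xi\cdot Y+\mathrm i\,\xi\cdot K-m|\xi|^2-m\,\xi^T\Sigma\xi\big)e^{\mathrm i\xi\cdot Y}.$$
Also, $L(\rho W)+k\rho W=WL\rho+2\langle D\rho,DW\rangle$ is $O(\varepsilon^2a)$ and vanishes outside $\{\Theta\le2\}$. The symmetry of $L$ and Lemma 3.3 therefore give
$$\Big(\mathcal D-\frac km\Big)\Phi_W=\frac{\mathrm i}m\,\xi\cdot\Phi_{WK}-\xi^T\Phi_{W\Sigma}\,\xi+O_{\mathscr S}(\varepsilon^2a).\tag{3.5}$$
The right side is $O_{\mathscr S}(\varepsilon a)$. Apply Lemma 2.1 with $\theta=k/m$. The term $P_\theta$ is present only for $k\in\{0,m,n\}$. Removing $\rho$ from its coefficients costs $O(\varepsilon^2a)$. □

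The next lemma is where the errors of order $\varepsilon$ cancel.

**Lemma 3.5.** *Suppose that $EB=0$. Then $\overline\Phi_1=\gamma+O_{\mathscr S}(\varepsilon^2)$ and $\overline\Phi_B=O_{\mathscr S}(\varepsilon^2)$. Moreover, uniformly over measurable $\psi$ with $|\psi(x)|\le(1+|x|)^5$,*
$$E\psi(Q)=E\psi(F(\nu)+\nu)+O(\varepsilon^2).\tag{3.6}$$

*Proof.* Take $W=1$ in (3.5), and expand $\Phi_K$ and $\Phi_\Sigma$ by Lemma 3.4. Since $J_mK=J_nK=0$ and $J_n\Sigma=0$, we get
$$\mathcal D\Phi_1=\gamma\cdot\big(\text{an odd polynomial}-\xi^TE(\Sigma)\xi\big)+O_{\mathscr S}(\varepsilon^2).$$
Averaging over the orthogonal group commutes with $\mathcal D$. It removes the odd polynomial, and turns the quadratic form into $|\xi|^2\operatorname{tr}E(\Sigma)/\nu$. Since $E|Y|^2=\nu$,
$$\operatorname{tr}E(\Sigma)=-\sum_{l<m}\Big(1-\frac lm\Big)E|J_lY|^2=O(\varepsilon^2).$$
So $\mathcal D\overline\Phi_1=O_{\mathscr S}(\varepsilon^2)$, and Lemma 2.1 with $\theta=0$ gives the first claim. As $E[\rho\,\psi(Q)]=\int\psi(|x|^2)\overline q_1(x)\,dx$, we also obtain (3.6).

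In particular, $\operatorname{Var}Q=2\nu+O(\varepsilon^2)$. On the other hand, $\operatorname{Var}Q=2\nu-2E(FB)+\tau^2$. Hence $E(FB)=O(\varepsilon^2)$, and so
$$E(QJ_nB)=E(FB)-\|J_nB\|_2^2=O(\varepsilon^2).$$
By Lemma 3.4,
$$\overline\Phi_B=-\frac{|\xi|^2}{2\nu}\,\gamma\,E(QJ_nB)+O_{\mathscr S}(\varepsilon\tau)=O_{\mathscr S}(\varepsilon^2).\qquad\square$$

The condition $EB=0$ can always be arranged. If $Y$ is admissible and $b=EB$, then $|b|\le\tau$, and
$$Y'=(1-b/\nu)^{-1/2}\,Y\tag{3.7}$$
is admissible. Its remainder $U-|Y'|^2$ is centered and has norm at most $C\tau$.

### 3.3. Upper bounds

For $\psi\in C^2(\mathbb R)$, put $\|\psi\|_*=\sup_x(1+|x|)^{-5}\big(|\psi|+|\psi'|+|\psi''|\big)(x)$.

**Proposition 3.6.** $|E\psi(F)-E\psi(F(\nu))|\le C\varepsilon^2\|\psi\|_*$.

*Proof.* After a translation, we may compare $U$ with $F(\nu)+\nu$ and assume $\|\psi\|_*\le1$. Take $Y=G$, for which $EB=0$. Taylor's formula gives
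$$E\psi(U)=E\psi(Q)+E[\rho B\psi'(Q)]+O(\varepsilon^2).$$
The middle term equals $\int\psi'(|x|^2)\overline q_B(x)\,dx$. Lemma 3.5 concludes the proof. □

**Proposition 3.7.** *For every admissible $Y$,*
$$d_{TV}(F)\le C(\varepsilon^2+\tau^{\nu/2}),\qquad d_1(F)\le C(\varepsilon^2+\tau^{1+\nu/2}).$$

*Proof.* By (3.7), we may assume $EB=0$. Let $j\in\{0,1\}$, and let $h$ be smooth, with bounded derivatives and $|h^{(j)}|\le1$. By (3.6), it suffices to show that
$$|Eh(Q+B)-Eh(Q)|\le C(\varepsilon^2+\tau^{j+\nu/2}).\tag{3.8}$$
We may assume $\tau>0$. Put $\eta=1-\zeta(Q/\tau)$.

*Step 1: the region near the origin.* We have $|h(Q+B)-h(Q)|\le2\tau^j(1+B^2/\tau^2)$. By Lemma 3.3,
$$E[\rho(1+B^2/\tau^2)\mathbf 1_{Q\le2\tau}]\le C\tau^{\nu/2}.$$
Since also $1-\rho=O(\varepsilon^2)$, inserting the factor $\rho\eta$ in (3.8) produces an acceptable error. By Taylor's formula, it remains to bound
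$$e_k=E[\rho\eta B^kh^{(k)}(Q)]\quad(k=1,2),\qquad e_3=E[\rho\eta B^3h'''(Q+sB)],$$
uniformly in $s\in[0,1]$.

*Step 2: the terms $e_1$ and $e_2$.* By Lemmas 3.3 and 3.5, $\overline q_{B^k}=O_{\mathscr S}(a_k)$ with $a_k=\min(\tau^k,\varepsilon^2)$. In polar coordinates,
$$e_k=\int_0^\infty r^{\nu/2-1}w_k(r)\big(1-\zeta(r/\tau)\big)h^{(k)}(r)\,dr,$$
where $w_k(|x|^2)$ is a constant multiple of $\overline q_{B^k}(x)$.

If $v$ is an even Schwartz function, then $\frac d{dr}v(\sqrt r)=v_1(\sqrt r)$, where $v_1(t)=v'(t)/(2t)=\frac12\int_0^1v''(ut)\,du$ is again an even Schwartz function. Hence $w_k$ is smooth on $[0,\infty)$, and $w_k$ and its derivatives decay rapidly, with bounds of order $a_k$.

Integrate by parts $l=k-j$ times. Terms in which the cutoff is differentiated are supported in $[\tau,2\tau]$ and contribute at most $Ca_k\tau^{\nu/2-l}$. The other terms are bounded by constants times
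$$\Big|\Big(\frac\nu2-1\Big)\cdots\Big(\frac\nu2-i\Big)\Big|\int_\tau^\infty r^{\nu/2-1-i}\,|w_k^{(l-i)}(r)|\,dr,\qquad0\le i\le l.$$
The integral could produce a logarithm only when $i=\nu/2$, and in that case the coefficient vanishes. Therefore
$$|e_k|\le Ca_k(1+\tau^{\nu/2-l})\le C(\varepsilon^2+\tau^{j+\nu/2}).$$

*Step 3: the term $e_3$.* Put $U_s=Q+sB$, $\Lambda=\|DU_s\|^2$ and $\Omega_0=\{\Theta\le2,\ Q\ge\tau\}$. On $\Omega_0$, (3.4) gives $2mQ\le\|DQ\|^2\le6mQ$ and $\|DB\|\le2\tau^{1/4}Q^{1/2}$. Thus $Q\le\Lambda\le CQ$ on $\Omega_0$, provided $\varepsilon_0$ is small. For a smooth weight $W$ vanishing outside $\Omega_0$, integration by parts gives $E[W\psi'(U_s)]=E[\psi(U_s)TW]$, where
$$TW=-\frac W\Lambda LU_s-\Big\langle D\frac W\Lambda,DU_s\Big\rangle.$$

Say that a random tensor $W$ has *order* $\alpha$ if, for every $k\ge0$, there is $Z_k=O(1)$ such that $\|D^kW\|\le Z_kQ^{-\alpha-k/2}$ on $\Omega_0$. Orders add under products and contractions, and $D$ raises the order by $\frac12$. We record the following orders.

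- Every $W=O(1)$ has order $0$, since one can take $Z_k=(1+\|D^kW\|^2)(1+Q)^k$.
- $Y$ and $DU_s$ have order $-\frac12$, so $Q$ and $\Lambda$ have order $-1$.
- $1/\Lambda$ has order $1$, by the chain rule and $\Lambda\ge Q$.
- $\eta$ has order $0$, because its derivatives vanish unless $\tau\le Q\le2\tau$.

It follows that $T$ raises the order by $1$. With $l=3-j$, we obtain
$$|T^l(\rho\eta B^3)|\le\tau^3\,\zeta(\Theta/2)\,Z\,Q^{-l}\,\mathbf 1_{Q\ge\tau}$$
for some nonnegative $Z=O(1)$. Lemma 3.3, applied to $\zeta(\Theta/2)Z$, now gives
$$|e_3|\le C\tau^3\big(1+|\log\tau|+\tau^{\nu/2-l}\big)\le C(\tau^2+\tau^{j+\nu/2}).$$
This proves (3.8). □

### 3.4. Completing the squares

We now choose $Y$ so that $B$ is almost independent of $G$, relative to its own size.

**Lemma 3.8.** *There is an admissible $Y$ such that $D_iB=O(\varepsilon^{1/2}\tau)$ for every $i$. If $m$ is odd, then also $EY=0$.*

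*Proof.* Define linear operators $A_i$ on $\mathcal P_n$ by
$$A_iI_k(w)=\sqrt{m!}\binom kmI_{k-m}(w\otimes_mg_i)\quad(k\ge m),$$
and $A_iI_k(w)=0$ for $k<m$. These operators are bounded and commute with one another.

For $W=I_k(w)$, the term $r=m$ in the expansion (2.2) of $D_iW$ is $A_iW$. For the terms with $r<m$, (3.2) gives
$$\|w\otimes_rg_i\|^2=\langle w\otimes_{k-r}w,\ g_i\otimes_{m-r}g_i\rangle\le C\varepsilon\|w\|^2.$$
Thus $D_iW=A_iW+O(\varepsilon^{1/2}\|W\|_2)$ for all $W\in\mathcal P_n$.

Given $W\in\mathcal P_n$, note that $A_iA_jW$ is a constant, and put
$$V_i(W)=A_iW-\frac12\sum_jG_jA_iA_jW\in\mathcal P_m.$$
Then $V(W)=O(\|W\|_2)$. By (3.3), up to an error $O(\varepsilon^{1/2}\|W\|_2)$,
$$D_l\big(W-G\cdot V(W)\big)=A_lW-A_lW-\sum_iG_iA_lA_iW+\sum_jG_jA_lA_jW=0.\tag{3.9}$$

Define recursively
$$Y^0=G,\qquad B^k=U-|Y^k|^2,\qquad Y^{k+1}=Y^k+\tfrac12V(B^k).$$
Stop at the first $k$ for which $\|B^{k+1}\|_2>\frac12\|B^k\|_2$. Up to that step the increments have geometrically decreasing bounds, so $Y^k-G$ and $Y^{k+1}-G$ are $O(\varepsilon)$, uniformly in $k$. Consequently,
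$$B^{k+1}=B^k-G\cdot V(B^k)+O(\varepsilon\|B^k\|_2).$$
By (3.9), $D_lB^{k+1}=O(\varepsilon^{1/2}\|B^k\|_2)$. Since $\|B^k\|_2<2\|B^{k+1}\|_2$, we can take $Y=Y^{k+1}$. If the procedure never stops, then $Y^k$ converges to an admissible vector with $B=0$.

If $m$ is odd, induction shows that $Y^k$ has only odd chaos components and $B^k$ only even ones. Hence $EY=0$. □

Fix this $Y$ from now on, and put $b=EB$. By (3.3),
$$E[B(G_i^2-1)]=E(G_iD_iB)+E[B(D_iG_i-1)]=O(\varepsilon^{1/2}\tau).$$
Together with (3.2), this gives
$$E(FB)=O(\varepsilon^{1/2}\tau).\tag{3.10}$$
Hence $\operatorname{Var}Q=\operatorname{Var}(F-B)=2\nu+O(\varepsilon^{1/2}\tau)$. On the other hand, (3.6) applied to the vector (3.7) gives
$$\operatorname{Var}Q=(1-b/\nu)^2\big(2\nu+O(\varepsilon^2)\big)=2\nu-4b+O(\varepsilon^2).$$
We conclude that
$$|b|\le C(\varepsilon^2+\varepsilon^{1/2}\tau).\tag{3.11}$$

### 3.5. The mass below $-\nu$

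By hypercontractivity, there is $c_1=c_1(n)>0$ such that $\|W\|_1\ge2c_1\|W\|_2$ for all $W\in\mathcal P_n$.

**Lemma 3.9.** *If $\tau>0$ and $b\le c_1\tau$, then $P(U\le-c\tau)\ge c\tau^{\nu/2}$.*

*Proof.* Put $c_2=c_1/4$. We have $E(B^-)=\frac12(\|B\|_1-b)\ge2c_2\tau$. By Cauchy–Schwarz,
$$E(B^-)\le c_2\tau+\tau P(B\le-c_2\tau)^{1/2}.$$
Hence $P(B\le-c_2\tau)\ge c_2^2$.

Fix a smooth $\varphi$ with $\mathbf 1_{(-\infty,-c_2]}\le\varphi\le\mathbf 1_{(-\infty,-c_2/2]}$, and put $W=\varphi(B/\tau)$. Then $W=O(1)$ and $EW\ge c_2^2$. By Lemma 3.8, $D_lW=O(\varepsilon^{1/2})$.

Apply the first identity in (3.3) to $\rho We^{\mathrm i\xi\cdot Y}$. Since $G_l=Y_l+O(\varepsilon)$ and $D_lY_j=\delta_{lj}+O(\varepsilon)$, Lemma 3.3 gives
$$\frac{\partial\Phi_W}{\partial\xi_l}+\xi_l\Phi_W=O_{\mathscr S}(\varepsilon^{1/2}).$$
So $\mathcal D\Phi_W=O_{\mathscr S}(\varepsilon^{1/2})$. By Lemma 2.1, $\Phi_W=E(\rho W)\gamma+O_{\mathscr S}(\varepsilon^{1/2})$. For small $\varepsilon_0$, it follows that $q_W\ge c$ on the unit ball. Therefore
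$$P\Big(B\le-\frac{c_2\tau}2,\ Q\le\frac{c_2\tau}4\Big)\ge\int_{|x|^2\le c_2\tau/4}q_W(x)\,dx\ge c\tau^{\nu/2}.$$
On this event, $U\le-c_2\tau/4$. □

### 3.6. The case $\nu=1$

If $b>c_1\tau$, then (3.11) forces $\tau\le C\varepsilon^2$. For $\nu\ge2$, this makes $\tau^{\nu/2}$ harmless. For $\nu=1$ it does not, and we need the sign of $b$.

**Lemma 3.10.** *If $\nu=1$, then $b\le C\varepsilon^{1/2}\tau$ and $\tau\ge c\varepsilon^2$. If moreover $m$ is odd, then $\tau\ge c\varepsilon$.*

*Proof.* For $l<m$, put $t_l=\|J_lY\|_2^2$. Then
$$E(YK)=\sum_{l<m}(m-l)t_l\ge\frac1m\|K\|_2^2.$$
Since $(L+n)U=n$ and $(L+n)Y^2=2YK+2\|DY\|^2$, we have
$$\|DY\|^2=m-YK-\tfrac12(L+n)B.\tag{3.12}$$
Hence $\|DU\|^2=4Y^2\|DY\|^2+O(\tau)=2nU-4Y^3K+O(\tau)$. In other words, $nR=-4Y^3K+O(\tau)$, and Lemma 3.1 gives
$$\varepsilon\le C(\|K\|_2+\tau).\tag{3.13}$$
Also, $Y^2=1+F-B$ and $F$ is orthogonal to $\mathcal P_{n-1}$. Thus
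$$E(Y^2W)=EW+O(\tau\|W\|_2)\qquad(W\in\mathcal P_{n-1}).\tag{3.14}$$

Insert $LY=K-mY$ and (3.12) into the identity $E(Y^3LY)=-3E(Y^2\|DY\|^2)$. We have $E(Y^2)=1-b$ and
$$E[Y^2(L+n)B]=E[B(L+n)U]+O(\tau^2)=nb+O(\tau^2).$$
By (3.14), $E(Y^3K)=E(YK)+O(\varepsilon\tau)$. The result is
$$E(Y^4)=3-6b-\frac2mE(YK)+O(\varepsilon\tau).$$
On the other hand, (3.10) gives $E(Y^4)=E[(U-B)^2]=3-2b+O(\varepsilon^{1/2}\tau)$. Comparing the two expressions,
$$b=-\frac1{2m}E(YK)+O(\varepsilon^{1/2}\tau).$$
This proves the first claim. Since $|b|\le\tau$, it also gives $\|K\|_2^2\le C\tau$. Then (3.13) yields $\varepsilon^2\le C\tau$.

For the last claim, (3.12) gives
$$L(Y^3)=6mY-3mY^3-3Y^2K+O(\tau).$$
Multiply by $J_lY$, where $l<m$, and take expectations. By (3.14),
$$E(Y^3J_lY)=t_l+O(\varepsilon\tau),\qquad E(Y^2KJ_lY)=(m-l)t_l+O(\varepsilon\tau).$$
The symmetry of $L$ therefore gives $-lt_l=3lt_l+O(\varepsilon\tau)$. So $t_l\le C\varepsilon\tau$ for $1\le l<m$. If $m$ is odd, then $t_0=0$ by Lemma 3.8. Thus $\|K\|_2^2\le C\varepsilon\tau$, and (3.13) yields $\varepsilon\le C\tau$. □

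### 3.7. End of the proof

*The upper bounds in (i) and (ii).* Suppose first that $\varepsilon\le\varepsilon_0$. If $\tau>0$ and $b\le c_1\tau$, Lemma 3.9 gives
$$P(U<0)\ge c\tau^{\nu/2},\qquad E(U^-)\ge c\tau^{1+\nu/2}.\tag{3.15}$$
By Lemma 3.10, this is always the case when $\nu=1$. In the remaining case, $\nu\ge2$ and $\tau\le C\varepsilon^2$ by (3.11), so $\tau^{\nu/2}\le C\varepsilon^2$. In both cases, Proposition 3.7 yields
$$d_{TV}(F)\le C\big(\Delta(F)+P(U<0)\big),\qquad d_1(F)\le C\big(\Delta(F)+E(U^-)\big).$$
If $\varepsilon>\varepsilon_0$, these bounds and Proposition 3.6 are trivial, because the moments of $F$ are bounded. By Proposition 3.2, this covers every noninteger $\nu$.

*The lower bounds and (iii).* Proposition 3.6 gives $d_2(F)\le C\Delta(F)$. Applied to $x^3$ and $x^4$, it gives $\mathbf M(F)\le C\Delta(F)$. Conversely, $\Delta(F)\le13\,\mathbf M(F)$.

Let $p(x)=x^4-12x^3$, so that $Ep(F)-Ep(F(\nu))=\Delta(F)$. For $\ell\ge1$, put $p_\ell(x)=p(x)\zeta(x/\ell)$. Then $\|p-p_\ell\|_*\le C/\ell$. By Proposition 3.6, for some $\ell=\ell(n,\nu)$,
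$$Ep_\ell(F)-Ep_\ell(F(\nu))\ge\tfrac12\Delta(F).$$
The left side is at most $Cd_2(F)$, and also at most $\|p_\ell'\|_{L^1}\,d_{Kol}(F)$. Thus $\Delta(F)\le Cd_2(F)\le Cd_1(F)$ and $\Delta(F)\le Cd_{Kol}(F)$.

Finally, $F(\nu)\ge-\nu$ implies $P(U<0)\le d_{Kol}(F)\le d_{TV}(F)$ and $E(U^-)\le d_1(F)$. Theorem 1.2 is proved. □

*Proof of Corollary 1.3.* If $\varepsilon>\varepsilon_0$, all the quantities involved are $\asymp1$. Otherwise, the upper bounds follow from Proposition 3.7 and $\tau\le C\varepsilon$. The lower bounds of order $\Delta$ are contained in Theorem 1.2. The other lower bounds follow from (3.15) and Lemma 3.10. □

## 4. Further remarks

In this section, $\mathfrak H$ is infinite-dimensional.

**Proposition 4.1.** *Let $n\ge2$ be even and let $\nu$ be an integer. Each upper and lower bound in Corollary 1.3(a), (b), (d) is attained, up to a constant, along a sequence in $\mathcal C_n$ with variance $2\nu$ and $0<\Delta\to0$. The same holds for the upper bounds in (c), and for the lower bounds in (c) when $4\mid n$.*

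*Proof.* We first explain how to move examples to higher chaoses, by a variant of [12, Proposition 4.1] (see also [1]). Let $n=pl$. Let $F_0=\pi(N_1,\dots,N_d)\in\mathcal C_p$ have variance $2\nu$, where $\pi$ is a polynomial and the $N_i$ are independent standard Gaussian variables. Choose orthonormal vectors $e_{i,s}$, and put
$$N_{i,k}=(k\,l!)^{-1/2}\sum_{s\le k}I_l(e_{i,s}^{\otimes l}),\qquad W_k=\pi(N_{1,k},\dots,N_{d,k}).$$
As $k\to\infty$, $W_k\to F_0$ in law and $\|DN_{i,k}\|^2\to l$ in every $L^q$. By the chain rule,
$$(L+n)W_k=\sum_i\big(\|DN_{i,k}\|^2-l\big)\frac{\partial^2\pi}{\partial x_i^2}(N_{1,k},\dots,N_{d,k})\longrightarrow0\quad\text{in }L^2.$$
So $J_nW_k$, normalized to have variance $2\nu$, converges in law to $F_0$. Along this sequence, $\Delta$, $P(\cdot<-\nu)$ and $E[(\cdot+\nu)^-]$ converge to their values at $F_0$. By Theorem 1.2, it is enough to give examples in $\mathcal C_2$, and in $\mathcal C_4$ for the last claim.

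For $F_0=\sum\lambda_i(N_i^2-1)$ with $\sum\lambda_i^2=\nu$, we have $\Delta(F_0)=48\sum\lambda_i^2(\lambda_i-1)^2$.

*Upper bounds.* For small $t>0$, put $\lambda=(1-t^2/\nu)^{1/2}$ and
$$F_0=\lambda\sum_{i=1}^\nu(N_i^2-1)+t(N_0^2-1).$$
Then $\Delta(F_0)\asymp t^2$. The event $\{N_0^2\le\frac14,\ \sum_{i=1}^\nu N_i^2\le\frac t4\}$ has probability at least $ct^{\nu/2}$, and on it $F_0+\nu\le-t/4$. Hence
$$P(F_0<-\nu)\ge c\Delta^{\nu/4},\qquad E[(F_0+\nu)^-]\ge c\Delta^{(\nu+2)/4}.$$
This settles the upper bounds, as well as every statement of the form $\asymp$.

*The lower bound in (b).* Take $\lambda_1=\sqrt{1+t}$, $\lambda_2=\sqrt{1-t}$, and $\lambda_3=1$ if $\nu=3$. Then $\Delta(F_0)\asymp t^2$. Since $\sum\lambda_i\le\nu$, we have $P(F_0<-\nu)=0$.

*The lower bounds in (c).* For $k\ge2$, put
$$S=(2k)^{-1/2}\sum_{s\le k}(N_s^2-1),\qquad\alpha=\sqrt{8/k},\qquad\lambda=(1+2/k)^{-1/2}.$$
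From $\|DS\|^2=2+\alpha S$ and $E(S^4)=3+12/k$, one checks that $F_0=\lambda(S^2-\alpha S-1)$ lies in $\mathcal C_4$ and has variance $2$. Moreover,
$$F_0+1=\lambda(S-\alpha/2)^2-(\lambda^{-1}-1),\qquad0<\lambda^{-1}-1\le1/k.$$
The densities of $S$ are bounded uniformly in $k$. Hence $P(F_0<-1)\le Ck^{-1/2}$ and $E[(F_0+1)^-]\le Ck^{-3/2}$. Finally,
$$\tfrac14\|DF_0\|^2-2(F_0+1)=\alpha S^3+O(1/k),$$
so $\Delta(F_0)\asymp1/k$ for large $k$, by Lemma 3.1. □

**Remark 4.2.** For $\nu\in\{2,3\}$, the first two examples have $\Delta\asymp\mathbf M\asymp t^2$, while their total variation distances have orders $t^{\nu/2}$ and $t^2$. So the size of $\mathbf M$ does not determine the size of $d_{TV}$, and neither term in Theorem 1.2(i) can be omitted.
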